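# One lemma on holes: a short proof of the decomposition theorem for bisimplicial separators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanič, Penev, Pivač and Vušković proved that a diamond-free graph in which every minimal separator is a union of two cliques is a complete graph, a cycle or a complete prism, or has a clique cutset. We give a short proof from the definitions, using one lemma about paths attached to a hole. The original proof invokes the decomposition theorem for universally signable graphs; ours yields that theorem as a by-product. We also give a short proof of the same authors' forbidden induced minor theorem.

## 1. Introduction

Graphs are finite and simple. A *minimal separator* is a vertex set that, for some nonadjacent vertices $u,w$, is inclusion-minimal among the sets that avoid $u,w$ and separate them. Let $\mathcal G_k$ be the class of graphs in which every minimal separator is a union of $k$ cliques.

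A *clique cutset* is a possibly empty clique whose deletion leaves a disconnected graph. A *hole* is an induced cycle of length at least four. The *diamond* is $K_4$ minus an edge, and "free" refers to induced subgraphs. The *$n$-prism* consists of disjoint cliques $A=\{a_1,\dots,a_n\}$ and $B=\{b_1,\dots,b_n\}$, with $a_i$ adjacent to $b_j$ exactly when $i=j$. A *complete prism* is an $n$-prism with $n\ge3$.

Our subject is the decomposition theorem of [6]. Statement numbers refer to the arXiv version of that paper.

**Theorem 1** ([6, Theorem 6.7]). *Every diamond-free graph in $\mathcal G_2$ is a complete graph, a cycle or a complete prism, or has a clique cutset.*

### Previous work

The proof in [6], the only one I know of in the literature, has four parts.

1. The class $\mathcal G_2$ is closed under induced minors, and so excludes $K_{2,3}$ as an induced minor.
2. Thetas, pyramids, long prisms and broken wheels each contain $K_{2,3}$ as an induced minor.
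3. If there is no induced 3-prism, a theorem of Conforti, Cornuéjols, Kapoor and Vušković [2] is invoked: every (theta, pyramid, prism, wheel)-free graph, also called *universally signable*, is complete, is a hole, or has a clique cutset.
4. Otherwise one takes a largest complete prism and classifies the other vertices by their neighbours in it. Three separate path analyses then produce the clique cutsets [6, Lemma 6.5].

Another possible starting point is a theorem of Diot, Radovanović, Trotignon and Vušković [4]: every (theta, pyramid, wheel)-free graph without a clique cutset is the line graph of a triangle-free graph in which no cycle has a chord. Its proof uses four clique-cutset lemmas. One would still have to exclude the three configurations and determine which line graphs occur.

More recently, Chudnovsky and Maier [1] showed that $\mathcal G_2$ can be recognized in polynomial time, answering a question of [6].

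### What is new

The contribution is the proof. We show that a minimal connected set attached to two nonadjacent vertices of a hole is a single edge, and that it completes the hole to a 3-prism. Applied to the 4-holes of an $n$-prism, the same statement produces an $(n+1)$-prism.

This replaces all four parts above. The proof uses no external theorem, no induced minors, no list of forbidden configurations, and no classification of vertices or cutsets. It is entirely contained in Section 2.

Sections 3 and 4 are supplements. Section 3 obtains the theorem of [2] from the same argument. Section 4 shortens the proof of the other principal structural result of [6], the characterization by forbidden induced minors.

The idea of taking a maximal complete prism comes from [6]. Minimal attaching paths are a standard tool in this area (see, for example, [4]). The argument that finds the first hole is Dirac's [5].

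## 2. Proof of Theorem 1

We identify vertex sets with the subgraphs they induce. Connected sets are nonempty. Two sets are *anticomplete* if they are disjoint and no edge joins them. We write $N(U)$ for the set of vertices outside $U$ with a neighbour in $U$, and $N_F(U)=N(U)\cap F$.

We begin with a standard fact.

**Observation 2.**

(a) *Every minimal separator equals $N(U)\cap N(W)$ for some anticomplete connected sets $U,W$.*

(b) *For any anticomplete connected sets $U,W$, some minimal separator $T$ avoids $U\cup W$ and meets every path from $U$ to $W$. In particular, $N(U)\cap N(W)\subseteq T$.*

*Proof.* (a) If $S$ minimally separates $u$ from $w$, take the components of $G-S$ containing $u$ and $w$. By minimality, each vertex of $S$ has a neighbour in both.

(b) Pick $u\in U$ and $w\in W$, and let $T$ be a minimal subset of $N(U)$ separating them. ∎

By (b), every graph in $\mathcal G_2$ has the following property. It is all that we use about $\mathcal G_2$.

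> **(∗)** If $U,W$ are anticomplete connected sets, then $N(U)\cap N(W)$ contains no three pairwise nonadjacent vertices.

An *ear* of a set $F\subseteq V(G)$ is an inclusion-minimal connected set $P\subseteq V(G)\setminus F$ such that $N_F(P)$ is not a clique. If $x,y\in N_F(P)$ are distinct and nonadjacent, minimality gives two facts:

- $P$ is the interior of an induced path from $x$ to $y$ (take a shortest such path through $P$);
- $P$ is an ear of every subset of $F$ that contains $x$ and $y$.

**Lemma 3.** *Let $G$ be diamond-free and satisfy (∗), and let $P$ be an ear of a hole $H$. Then $P$ consists of two adjacent vertices $p,q$, and $N_H(p),N_H(q)$ partition $H$ into two cliques of size two. In particular, $H\cup P$ is a 3-prism.*

*Proof.* **Step 1: no vertex $v$ outside a hole $C$ has two nonadjacent neighbours in $C$.**

Suppose $v$ has such neighbours $x,y$. Each of the two paths of $C-\{x,y\}$ contains a non-neighbour of $v$, since otherwise $v$ and three consecutive vertices of $C$ induce a diamond. Call these non-neighbours $r$ and $s$. One of the two paths of $C-\{r,s\}$ contains $x$ and the other contains $y$. These two paths and the vertices $v,r,s$ violate (∗).

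Now write $P$ as the interior of an induced path $x\,p_1\cdots p_k\,y$, with $x,y\in H$ nonadjacent. By Step 1, $k\ge2$. By the minimality of $P$, the sets
$$X=N_H(P-p_k)\ni x\qquad\text{and}\qquad Y=N_H(P-p_1)\ni y$$
are cliques, so each is a vertex or an edge of $H$. Their union is $N_H(P)$.

**Step 2: $X\cap Y=\emptyset$.**

If $z\in X\cap Y$, then $X=\{x,z\}$ and $Y=\{z,y\}$. So $(H-z)\cup P$ is a hole in which $z$ has the nonadjacent neighbours $x,y$, contrary to Step 1.

It follows that $p_2,\dots,p_{k-1}$ have no neighbours in $H$, and that $N_H(p_1)=X$ and $N_H(p_k)=Y$.

**Step 3: $H$ is a 4-cycle $x\,x'\,y\,y'$ with $X=\{x,x'\}$ and $Y=\{y,y'\}$.**

Let $r,s$ be the ends of the path $H-X$, and let $I$ be its interior. If $y\in I$, then the sets $X$ and $I\cup(P-p_1)$ and the vertices $p_1,r,s$ violate (∗). So $y\in\{r,s\}$, that is, $y$ has a neighbour $x'\in X$. By symmetry, $x$ has a neighbour $y'\in Y$. Then $x\,x'\,y\,y'$ is a 4-cycle in $H$, so it is all of $H$.

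**Step 4: $k=2$.**

Otherwise the sets $\{x,p_1\}$ and $\{p_3,\dots,p_k,y\}$ and the vertices $p_2,x',y'$ violate (∗). ∎

**Proof of Theorem 1.** Suppose that $G$ is not complete and has no clique cutset. Take a minimal separator $N(U)\cap N(W)$ as in Observation 2(a). It contains two nonadjacent vertices, and shortest paths between them through $U$ and through $W$ form a hole.

We may therefore choose a maximal set $F$ that induces a hole or a complete prism. Suppose for a contradiction that $F\ne V(G)$, and let $D$ be a component of $G-F$. The set $N(D)\subseteq F$ is not a clique, since otherwise it would be a clique cutset separating $D$ from the nonempty set $F\setminus N(D)$. So $D$ contains an ear $P$ of $F$. We show that $F\cup P$ is a complete prism, contradicting the maximality of $F$.

If $F$ is a hole, this is Lemma 3. So let $F=A\cup B$ be an $n$-prism with $n\ge3$, labelled so that $a_1,b_2\in N_F(P)$. For $2\le j\le n$, let $H_j$ be the hole $a_1\,a_j\,b_j\,b_1$. Then $P$ is an ear of $H_2$. By Lemma 3, $P$ is an edge $pq$ and $H_2\subseteq N_F(P)$.

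Let $j\ge3$. If neither $a_j$ nor $b_j$ had a neighbour in $P$, then $P\cup\{a_1,a_j,b_j,b_2\}$ would be a hole. Since $a_2$ is adjacent to $a_1$ and $b_2$, this hole would have the one-vertex ear $\{a_2\}$, contrary to Lemma 3. So $N_F(P)$ contains one of the nonadjacent pairs $\{a_j,b_1\}$ and $\{a_1,b_j\}$. Hence $P$ is also an ear of $H_j$.

The holes $H_2,\dots,H_n$ cover $F$, so by Lemma 3 the sets $N_F(p)$ and $N_F(q)$ partition $F$. Both are cliques, by the minimality of $P$. One of them has at least $n$ vertices, and since $n\ge3$, the only such cliques of $F$ are $A$ and $B$. Thus $\{N_F(p),N_F(q)\}=\{A,B\}$, and $F\cup P$ is an $(n+1)$-prism. ∎

## 3. A by-product: universally signable graphs

In [6], Theorem 1 is deduced from a statement about forbidden configurations [6, Lemma 6.6]. Our argument proves that statement too. We recall the definitions.

- A *theta* is a subdivision of $K_{2,3}$.
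- A *pyramid* is a subdivision of $K_4$ in which one triangle is unsubdivided and at least two of the other three edges are subdivided.
- A *prism* is a subdivision of the 3-prism in which both triangles are unsubdivided. It is *long* if it has more than six vertices.
- A *wheel* is a hole together with a vertex that has at least three neighbours in it.

**Theorem 4.** *Every (theta, pyramid, long prism, wheel)-free graph is a complete graph, a hole or a complete prism, or has a clique cutset.*

*Proof.* The proof of Theorem 1 uses the hypotheses on $G$ only through the conclusion of Lemma 3, so it suffices to check that conclusion. Step 1 holds because $C\cup\{v\}$ would be a theta or a wheel. Step 2 uses only Step 1.

After Step 2, $H\cup P$ is a theta, a pyramid or a prism, according as $|X|+|Y|$ is $2$, $3$ or $4$. So it is a prism on six vertices. This means that $|H|=4$ and $|X|=|Y|=k=2$, as required. ∎

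Every complete prism contains an induced 3-prism, so Theorem 4 implies the theorem of [2] quoted in the introduction.

Lemma 6.6 of [6] is Theorem 4 with the extra hypothesis that the graph is diamond-free. That this hypothesis can be dropped also follows from [4, Lemma 3.2], which says that a wheel-free graph containing a diamond has a clique cutset.

## 4. Forbidden induced minors

A *model* of $H$ in $G$ is a family $(X_v)_{v\in V(H)}$ of disjoint connected sets such that, for $u\ne v$, an edge joins $X_u$ to $X_v$ exactly when $uv\in E(H)$. If a model exists, $H$ is an *induced minor* of $G$. It is *proper* if it has fewer vertices than $G$.

For a class $\mathcal C$, let $\mathcal G_{\mathcal C}$ be the class of graphs whose minimal separators all induce members of $\mathcal C$. Let $\mathcal M_{\mathcal C}$ be the class of graphs outside $\mathcal C$ whose proper induced minors all lie in $\mathcal C$. Let $H^+$ be obtained from $H$ by adding two nonadjacent vertices, each adjacent to all of $H$. Thus $\overline{H^+}$ is the disjoint union $K_2\cup\overline H$.

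**Theorem 5** ([6, Theorems 3.1 and 3.6, Corollary 3.8]). *Let $\mathcal C$ be closed under deleting vertices and adding edges.*

(i) *Both $\mathcal C$ and $\mathcal G_{\mathcal C}$ are closed under induced minors. In particular, so is every $\mathcal G_k$.*

(ii) *A graph lies in $\mathcal G_{\mathcal C}$ if and only if it has no induced minor $H^+$ with $H\in\mathcal M_{\mathcal C}$.*

(iii) *If $\mathcal C$ is also closed under adding universal vertices, then $\mathcal M_{\mathcal G_{\mathcal C}}=\{H^+:H\in\mathcal M_{\mathcal C}\}$.*

(iv) $\mathcal M_{\mathcal G_2}=\{\overline{K_2\cup C_{2k+1}}:k\ge1\}$.

*Proof.* Write $H\preceq G$ if $\overline H$ is isomorphic to a subgraph of $\overline G$, not necessarily induced. The hypothesis says that $H\preceq G\in\mathcal C$ implies $H\in\mathcal C$.

Given a model of $H$ in $G$, *any* choice of one vertex from each $X_v$ maps non-edges to non-edges, and so shows that $H\preceq G$. (The conclusion $H\preceq G$ is also noted in [6, Proposition 3.7]. The freedom of choice is what removes the case analysis from (i).)

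(i) The claim for $\mathcal C$ is now immediate. Let $(X_v)$ be a model of $G'$ in $G\in\mathcal G_{\mathcal C}$, and let $S=N(U')\cap N(W')$ be a minimal separator of $G'$, as in Observation 2(a). The sets $U=\bigcup_{v\in U'}X_v$ and $W=\bigcup_{v\in W'}X_v$ are connected and anticomplete. Take $T$ as in Observation 2(b). For each $s\in S$, the set $U\cup X_s\cup W$ is connected, so $T$ meets $X_s$. Choosing a vertex from each $X_s\cap T$ gives $G'[S]\preceq G[T]\in\mathcal C$.

(ii) If $H\notin\mathcal C$, then $H^+\notin\mathcal G_{\mathcal C}$, because $V(H)$ is a minimal separator of $H^+$. Together with (i), this proves "only if". Conversely, suppose a minimal separator $N(U)\cap N(W)$ induces a graph outside $\mathcal C$. Then it contains a model of some $H\in\mathcal M_{\mathcal C}$, and adding $U$ and $W$ gives a model of $H^+$.

(iii) By (ii), it suffices to show that for $J,H\in\mathcal M_{\mathcal C}$, the graph $J^+$ is not a proper induced minor of $H^+$. Suppose it is. Then $|V(J)|<|V(H)|$, and $K_2\cup\overline H$ contains a copy of $K_2\cup\overline J$ as a subgraph.

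By its minimality, $J$ has no universal vertex, so this copy has no isolated vertex. The copy therefore either avoids the displayed $K_2$ of $K_2\cup\overline H$ or has it as a component. In both cases $\overline H$ contains a copy of $\overline J$. Hence $J\preceq H-v\in\mathcal C$ for some vertex $v$, a contradiction.

(iv) Apply (iii) to the class $\mathcal C$ of complements of bipartite graphs. A graph lies outside $\mathcal C$ exactly when it contains some $\overline{C_{2k+1}}$ as an induced subgraph. If $J$ is a proper induced minor of $\overline{C_{2k+1}}$, then $\overline J$ is isomorphic to a proper subgraph of $C_{2k+1}$, and so is bipartite. Thus $\mathcal M_{\mathcal C}=\{\overline{C_{2k+1}}:k\ge1\}$. ∎
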